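\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gtilde}{\tilde{G}}
\newcommand{\Gbar}{\bar{G}}
\newcommand{\gend}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Two shears defeat the Tits Alternative]{Two shears defeat the Tits Alternative in most big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a surface that has infinite genus, or has infinitely many
punctures, or contains a closed copy of a disk minus a Cantor set.
Allcock proved that the Tits Alternative fails for the mapping class
group of~$X$. We give a short proof that uses one construction for all
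three cases and needs only elementary group theory and surface topology.
The subgroup violating the alternative comes from two explicit shears of
the plane.
\end{abstract}

\maketitle

\section{Introduction}
\label{SecIntro}

\noindent
In response to a question of Lanier and Loving \cite[Question~6]{LL},
Allcock used Grigorchuk's group to prove the following theorem
\cite[Theorem~1.1]{Allcock}. We give a simpler proof.

\begin{theorem}[Allcock]
\label{ThmMain}
Let $X$ be a surface, orientable or not, with or without boundary, for
which at least one of these conditions holds:
\begin{enumerate}
\item\label{CaseGenus} the genus of $X$ is infinite;
\item\label{CasePunctures} the set of punctures of $X$ is infinite;
\item\label{CaseCantor} some closed subset of $X$ is homeomorphic to
$D^2-C$, with $C$ a Cantor set in the interior of the disk~$D^2$.
\end{enumerate}
Then some two-generator subgroup of $\Map(X)$ is not virtually solvable
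and has no nonabelian free subgroup. In particular, the Tits Alternative
fails for $\Map(X)$.
\end{theorem}

Our conventions agree with those of \cite{Allcock}. Surfaces are
connected and second countable. The \emph{mapping class group} $\Map(X)$
consists of the isotopy classes of self-homeomorphisms of~$X$. Here
homeomorphisms and isotopies must fix $\partial X$ pointwise, and must
preserve orientation if $X$ is orientable. \emph{Infinite genus} means
that $X$ contains arbitrarily many disjoint one-holed tori; this includes
the case of infinitely many crosscaps. A \emph{puncture} is an end lying
at the center of a disk in the end compactification of~$X$ that contains
no other end.

A group satisfies the \emph{Tits Alternative} if each of its finitely
generated subgroups is virtually solvable or has a nonabelian free
subgroup. Linear groups satisfy it \cite{Tits}, and so do the mapping
class groups of finite-type surfaces \cite{Ivanov}\cite{McCarthy}. For
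surfaces of infinite type, whose mapping class groups are called
\emph{big}, the situation is different. Lanier and Loving \cite{LL}
observed that the mapping class group of the plane minus a Cantor set
contains Thompson's group~$F$, and therefore fails the alternative. They
also embedded $\Z\wr\Z$ in the mapping class group of every orientable
infinite-type surface without boundary, by shifting a row of handles,
punctures or Cantor sets along a strip. Abbott, Hoganson, Loving, Patel
and Skipper \cite{AHLPS} obtained many more subgroups, including other
wreath products, from such shifts.

Allcock's is the only earlier proof of the full theorem that we know of.
It rests on the fact that Grigorchuk's group is an infinite torsion
group. He lifts its four generators to homeomorphisms that permute pairs
of pants arranged in binary trees. The lifts do not satisfy the original
relations, so he uses isotopies and the mapping class group of a pair of
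pants to show that the resulting extension has abelian kernel. One
version of the construction handles case~\eqref{CaseCantor}, and another
handles cases \eqref{CaseGenus} and~\eqref{CasePunctures}.

Our idea is to arrange the handles, punctures or Cantor sets in a
two-dimensional lattice, and move them by staircase versions of the
shears
\[
(x,y)\mapsto(x+|y|,\,y)
\qquad\text{and}\qquad
(x,y)\mapsto\bigl(x,\,y+2\max(x,0)\bigr).
\]
The group $G$ that we get acts on $X$ by homeomorphisms, so there is no
extension to analyze. Its image $\Gtilde$ in $\Map(X)$ fits into
surjections
\begin{equation}
\label{EqSandwich}
G\longrightarrow\Gtilde\longrightarrow\Gbar,
\end{equation}
where $\Gbar$ is the induced permutation group of the lattice. It is
then enough to know that $G$ has no nonabelian free subgroup and that
$\Gbar$ is not virtually solvable. Section~\ref{SecShears} proves both
facts from scratch, by looking at supports. Section~\ref{SecLattice}
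obtains \eqref{EqSandwich} when $X$ contains the lattice arrangement.
The one cost of our approach is having to find this arrangement
inside~$X$, which Section~\ref{SecMain} does by thickening a tree. We
end with an example showing that two similar shears give a copy of $F$
in $\Map(X)$.

Several ingredients are borrowed. The pattern of supports in
Lemma~\ref{LemNested} is that of a group of interval homeomorphisms found
by Brin \cite{Brin} and Navas \cite{Navas}, which is related to Hall's
wreath powers \cite{Hall}. We claim no novelty for that lemma; in
particular, the commutator argument in its proof appears in
\cite[\S2]{Brin}. The shears were suggested by the description of
Thompson's group $T$ as the piecewise linear automorphisms of $\Z^2$;
see \cite{Usnich}. Sliding copies of a fixed surface along rows is the
idea behind the shifts in \cite{LL} and~\cite{AHLPS}. Like Allcock, we
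detect permutations of these copies by using ends or homology.

\section{A group of shears}
\label{SecShears}

\noindent
This section contains all the group theory we need. A permutation is
\emph{supported on} a set if it fixes every point outside that set.

\begin{lemma}
\label{LemNested}
Suppose $s$ and $h$ are permutations of a set, with $h$ supported on a
nonempty subset~$U$. Suppose also that $V=s(U)$ lies in~$U$, and that the
sets $h^k(V)$, $k\in\Z$, are pairwise disjoint. Then
\begin{enumerate}
\item\label{ItemNoFree} $\gend{s,h}$ has no nonabelian free subgroup;
\item\label{ItemNotSolvable} $\gend{s,h}$ is not virtually solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{ItemNoFree}
For $n\in\Z$ put $h_n=s^nhs^{-n}$. When $n\geq1$ this is supported on
$s^n(U)\subseteq V$. We show by induction that
$H_n=\gend{h_0,\dots,h_n}$ is solvable for all $n\geq0$, starting from
the cyclic group~$H_0$. The group $H_{n+1}$ is generated by $h$ and
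$sH_ns^{-1}$, and the latter is supported on~$V$. Its conjugates by the
powers of $h$ have disjoint supports, so they generate a direct sum of
copies of~$H_n$. This is a solvable normal subgroup of $H_{n+1}$ with
cyclic quotient, which completes the induction.

Now $N=\gend{h_n:n\in\Z}$ is normal in $\gend{s,h}$, with cyclic
quotient. Every finitely generated subgroup of $N$ is conjugate into
some~$H_n$, hence solvable. If $\gend{s,h}$ had a nonabelian free
subgroup, then $N$ would contain the derived subgroup of that free group,
and therefore a free group of rank~$2$. This is impossible.

\eqref{ItemNotSolvable}
Otherwise $\gend{s,h}$ has a solvable normal subgroup $K$ of finite
index. Let $A$ consist of the elements of $K$ that are supported on~$U$.
This solvable group contains $t=h^k$ for some $k\geq1$, and $t\neq1$
because $t$ moves $V$ off itself. So the derived subgroup $A'$ has
smaller derived length than~$A$.

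On the other hand, $A$ contains $B=sAs^{-1}$, which is supported on~$V$.
For each $b\in B$, the commutator $b\,(tb^{-1}t^{-1})\in A'$ agrees with
$b$ on~$V$, because the factor in parentheses is supported on~$t(V)$. So
these commutators generate a subgroup of $A'$ that maps onto $B\cong A$,
by restriction to~$V$. Therefore the derived length of $A'$ is at least
that of~$A$, a contradiction.
\end{proof}

To define the shears we use a continuous staircase function
$\phi:\R\to\R$. It is $0$ on $(-\infty,0]$. For each integer $n\geq0$,
it rises linearly from $n$ to $n+1$ on $[n,n+\frac13]$, and equals $n+1$
on $[n+\frac13,n+1]$. Note that $\phi(x)\geq\max(x,0)$. Let $G$ be the
group of homeomorphisms of $\R^2$ generated by
\[
s(x,y)=\bigl(x+\phi(|y|),\,y\bigr)
\qquad\text{and}\qquad
h(x,y)=\bigl(x,\,y+2\phi(x)\bigr).
\]
For each point $v$ of the lattice $\Lambda=(\Z+\frac12)^2$, let $Q_v$ be
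the square $v+[-\frac16,\frac16]^2$. On each square, $\phi(x)$ and
$\phi(|y|)$ are constant integers. So $G$ permutes~$\Lambda$, and every
$g\in G$ carries $Q_v$ to $Q_{g(v)}$ by a translation. We write $\Gbar$
for the group of permutations of $\Lambda$ induced by~$G$.

\begin{figure}
\begin{tikzpicture}[scale=.7]
\fill[gray!25] (0,0)--(1,.333)--(1,1)--(2,1.333)--(2,2)--(3,2.333)--(3,3)
 --(4,3)--(4,-3)--(3,-3)--(3,-2.333)--(2,-2)--(2,-1.333)--(1,-1)
 --(1,-.333)--cycle;
\draw[dashed] (0,-3)--(0,3);
\draw[dotted,thick] (3,3)--(0,0)--(3,-3);
\draw[line width=2pt] (-4,0)--(0,0);
\foreach \i in {-4,...,3}{\foreach \j in {-3,...,2}{
 \draw (\i+.333,\j+.333) rectangle (\i+.667,\j+.667);}}
\node at (3,0) {$V$};
\node[left] at (-4,0) {$L$};
\end{tikzpicture}
\caption{The squares $Q_v$. The shear $s$ carries the right half-plane
onto the shaded region~$V$, and $h$ slides $V$ vertically off itself.
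Both fix the ray $L$ pointwise.}
\label{FigShears}
\end{figure}

\begin{lemma}
\label{LemShears}
$G$ has no nonabelian free subgroup, and $\Gbar$ is not virtually
solvable.
\end{lemma}

\begin{proof}
The shear $h$ is supported on $U=\{x>0\}$, and
\[
V=s(U)=\{x>\phi(|y|)\}\subseteq\{x>|y|\}\subseteq U;
\]
see Figure~\ref{FigShears}. Two points of $V$ with the same first
coordinate $x$ are less than $2x$ apart, while $h$ translates their
vertical line by $2\phi(x)\geq2x$. So the sets $h^k(V)$ are pairwise
disjoint. Now apply Lemma~\ref{LemNested}, first to the action on $\R^2$,
and then to the action on $\Lambda$ with $U\cap\Lambda$ in place of~$U$.
\end{proof}

\section{If \texorpdfstring{$X$}{X} contains a lattice surface}
\label{SecLattice}

\noindent
From now on $S$ denotes a compact one-holed torus, a once-punctured
closed disk, or $D^2-C$, in cases \eqref{CaseGenus},
\eqref{CasePunctures} and \eqref{CaseCantor} of Theorem~\ref{ThmMain}
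respectively. In each case $\partial S$ is a circle.

Let $P$ be the plane cut open along the ray $L=(-\infty,0]\times\{0\}$.
That is, $P$ consists of the closed upper and lower half-planes, glued
along $[0,\infty)\times\{0\}$ only. Its boundary is the union of the two
copies of~$L$. The shear $s$ preserves both half-planes and fixes the
$x$-axis pointwise, and $h$ is the identity wherever $x\leq0$. So both
induce homeomorphisms of $P$ that fix $\partial P$ pointwise. Since
$\R^2-L$ is dense in~$P$, this defines an action of $G$ on~$P$.

The \emph{lattice surface} $Y$ is obtained from $P$ by replacing each
square $Q_v$ with a copy $S_v=S\times\{v\}$ of~$S$. We choose the gluing
homeomorphisms $\partial S\to\partial Q_v$ to be translates of each
other. Because $G$ permutes the squares by translations, it acts on~$Y$:
an element $g$ acts as before outside the $S_v$, and by
$(p,v)\mapsto(p,g(v))$ on them. This action preserves orientation and
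fixes $\partial Y$ pointwise.

\begin{lemma}
\label{LemLattice}
Suppose $Y$ is embedded as a closed subset of a surface~$X$, disjoint
from~$\partial X$. Then the conclusion of Theorem~\ref{ThmMain} holds
for~$X$.
\end{lemma}

\begin{proof}
Since $Y$ is closed and its frontier is $\partial Y$, the action of $G$
extends to $X$ by the identity. Let $\Gtilde$ be the image of $G$ in
$\Map(X)$. It has two generators.

We claim that if $g\in G$ is isotopic to the identity on~$X$, then
$g(v)=v$ for all $v\in\Lambda$. Suppose $g(v)\neq v$, so that $g(S_v)$ is
disjoint from~$S_v$. If $S$ is a one-holed torus, take circles
$\alpha,\beta$ in $S_v$ that cross once. Then $g(\alpha)$ misses~$\beta$,
so mod~$2$ intersection numbers show that it is not homologous
to~$\alpha$. In the other two cases $S_v$ contains an end of~$X$, which
$g$ sends to a different end. Either way, $g$ is not isotopic to the
identity.

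The claim gives the surjections \eqref{EqSandwich}, and we finish by
using Lemma~\ref{LemShears}. A nonabelian free subgroup of $\Gtilde$
would lift to one of~$G$, by lifting a basis. And if $\Gtilde$ were
virtually solvable, then its quotient $\Gbar$ would be too.
\end{proof}

\section{The main result}
\label{SecMain}

\noindent
Theorem~\ref{ThmMain} follows from Lemma~\ref{LemLattice} and
Lemma~\ref{LemEmbedding} below. We use three classical facts: surfaces
can be triangulated; compact surfaces are classified by orientability,
genus and number of boundary circles; and any two Cantor sets in the
interior of $D^2$ are equivalent under a homeomorphism of~$D^2$. See
\cite{Moise} for background. The tree argument in the proof is the
locally finite case of the star-comb lemma \cite[\S8.2]{Diestel}.

\begin{lemma}
\label{LemEmbedding}
If $X$ is as in Theorem~\ref{ThmMain}, then $Y$ embeds as a closed subset
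of~$X$, disjoint from~$\partial X$.
\end{lemma}

\begin{proof}
First we find disjoint copies $S_1,S_2,\dots$ of $S$ in $X-\partial X$,
forming a locally finite family of closed subsets of~$X$. Take compact
sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors cover~$X$. In
cases \eqref{CaseGenus} and~\eqref{CasePunctures}, choose each $S_i$ to
miss $K_i\cup S_1\cup\dots\cup S_{i-1}$. This is possible in
case~\eqref{CaseGenus} because cutting off a compact subsurface, along
finitely many arcs and circles, removes only a finite amount of genus. In
case~\eqref{CasePunctures}, use a small disk around a new puncture. In
case~\eqref{CaseCantor}, we may take $C$ to be the middle-thirds set in
$[0,1]\times\{0\}$, inside a large disk. Let $S_i$ be the closed disk
with center $(\frac52\cdot3^{-i},0)$ and radius~$3^{-i}$, minus~$C$.
These disks are disjoint, and accumulate only at the deleted point
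$(0,0)$.

Next we string infinitely many of the $S_i$ together. Removing all their
interiors from $X$ leaves a connected surface~$X_0$. Triangulate it, and
draw a spanning tree of the dual graph in the barycentric subdivision.
For each~$i$, choose a triangle with a side in $\partial S_i$, and enlarge
the tree by joining the barycenter of that triangle to the midpoint $p_i$
of that side. The resulting tree is locally finite, and has the $p_i$
among its leaves. Starting at any barycenter, walk outward, always
entering a branch that contains infinitely many~$p_i$. This traces out a
ray, and infinitely many of its vertices have a side branch containing
some~$p_i$. At each such vertex keep one path leading off the ray to
a~$p_i$, and discard the rest of the tree apart from the ray. What
remains is a comb.

Let $Z$ be the union of a regular neighborhood of the comb in $X_0$ and
the $S_i$ at the tips of its teeth. By local finiteness $Z$ is closed
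in~$X$, and it misses~$\partial X$. It is a half-infinite strip with a
sequence of copies of $S$ attached to its sides by bands.

Finally we check that $Y\cong Z$. For $n\geq1$, let $Y_n$ be the part of
$Y$ corresponding to $n-1\leq\max(|x|,|y|)\leq n$. Because of the cut
along~$L$, this is a disk with $8n-4$ subdisks replaced by copies of~$S$.
Cut across the strip to divide $Z$ into consecutive pieces
$Z_1,Z_2,\dots$, with $Z_n$ containing $8n-4$ of the~$S_i$. In both
decompositions, consecutive pieces meet in a boundary arc and other pairs
of pieces are disjoint. Furthermore $Y_n\cong Z_n$: both are disks with
$8n-4$ handles, or disks with $8n-4$ punctures, or copies of $D^2-C$.
These surfaces admit reflections, and every orientation-preserving
homeomorphism of a circle is isotopic to the identity. So, using a
collar, every homeomorphism $\partial Y_n\to\partial Z_n$ extends to a
homeomorphism $Y_n\to Z_n$. Choose the boundary homeomorphisms one at a
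time, so that the $n$th agrees with its predecessor (if any) on
$Y_{n-1}\cap Y_n$, and carries $Y_n\cap Y_{n+1}$ onto $Z_n\cap Z_{n+1}$.
Both decompositions are locally finite, so the extensions fit together
to a homeomorphism $Y\to Z$.
\end{proof}

This completes the proof of Theorem~\ref{ThmMain}. As a byproduct, the
lattice surface extends \cite[Example~5]{LL} to all the surfaces in the
theorem. The way we recognize $F$ below, from two maps with overlapping
supports, is well known for homeomorphisms of an interval; see for
instance~\cite{KKL}.

\begin{example}
If $X$ is as in Theorem~\ref{ThmMain}, then $\Map(X)$ contains Thompson's
group~$F$. Here we quote from \cite[\S\S3--4]{CFP} that
\[
F=\bigl\langle A,B\bigm|
[AB^{-1},A^{-1}BA],\ [AB^{-1},A^{-2}BA^2]\bigr\rangle
\]
and that every proper quotient of $F$ is abelian. The shears
$a(x,y)=(x+\phi(y),y)$ and $b(x,y)=(x,y+\phi(x))$ act on $X$ for the same
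reasons that $s$ and $h$ do. Set $A=a^{-1}b$ and $B=b$. Then
$AB^{-1}=a^{-1}$ is supported on $\{y>0\}$, and $B$ is supported on
$U=\{x>0\}$. Since $a(U)\subseteq\{x>\max(y,0)\}$, the map
$A^{-1}=b^{-1}a$ sends $U$ into $U\cap\{y<0\}$. So $A^{-1}BA$ and
$A^{-2}BA^2$ are supported on $\{y<0\}$, and both relations hold. This
defines a homomorphism $F\to\Map(X)$. Now $ab$ and $ba$ send
$(\frac12,\frac12)\in\Lambda$ to the distinct points $(\frac52,\frac32)$
and $(\frac32,\frac52)$. As in the proof of Lemma~\ref{LemLattice}, their
mapping classes differ. So the image of $F$ is nonabelian, and the
homomorphism is injective.
\end{example}

\end{document}
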